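\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\ik}{\tfrac{\sqrt{-1}}{k}}

\begin{document}

\title[Brane quantization via magnetic translations]{Brane quantization of $A_n$-resolutions via magnetic translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suen and Yau identified the endomorphism algebra of a space-filling coisotropic A-brane on an $A_n$-resolution, glued from analytic quantum tori, with that of its mirror B-brane. We give a simpler proof by letting the quantum torus act on sections of the mirror bundle through magnetic translations. These operators have scalar coefficients, so they commute with the matrices that define the bundle. The star product and the quantum wall-crossing formula then each reduce to one identity between exponentials.
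\end{abstract}

\maketitle

\section{Introduction}

Kapustin--Orlov \cite{KO} observed that the A-model has branes whose support is coisotropic but not Lagrangian. When such a brane fills the whole space, its curvature and the symplectic form combine into a holomorphic symplectic form, and Gukov--Witten \cite{GW} predicted that the endomorphisms of the brane quantize the holomorphic functions. Chan--Leung--Li--Suen--Yau \cite{CLLSY} constructed this algebra for semi-flat SYZ fibrations. Using Toeplitz operators and the Weil--Brezin transform, they matched it with the endomorphism algebra of the mirror B-brane.

Suen--Yau \cite{SY} then treated the surface
$$X=\{(x,y,z)\in\bb{C}^2\times\bb{C}^\times: xy=f(z)\},$$
whose SYZ fibration over $B=\bb{R}^2$ has $n+1$ nodal fibers, one for each root of the polynomial $f$. At each level $k$ they defined a space-filling A-brane $\cu{B}_{cc}^{(k)}$, a sheaf $\cu{A}_X^{(k)}$ of quantum tori whose cohomology is its endomorphism algebra, and a mirror B-brane $\check{\cu{B}}_{cc}^{(k)}=(\check X^{(k)},\check E^{(k)})$ of rank $2k$. This article gives a new proof of their main result \cite[Theorem 5.1]{SY}.

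\begin{theorem}[=Theorem \ref{thm:main}]
For all $n\geq 0$ and $k\geq 1$, the Suen--Yau mirror transform
$$\Phi^{(k)}:\Hom_A(\cu{B}_{cc}^{(k)},\cu{B}_{cc}^{(k)})\longrightarrow\Hom_B(\check{\cu{B}}_{cc}^{(k)},\check{\cu{B}}_{cc}^{(k)})$$
is well defined and is an isomorphism of graded algebras.
\end{theorem}

The objects on both sides are glued from charts that cover the smooth locus $B^{sm}\subset B$. The two algebras are the cohomology of these glued objects, which is also how they are computed in \cite{SY}. Proposition \ref{prop:singular} explains why they have to be understood in this way.

\subsection{Key ideas and organization}

The proof in \cite{SY} works with the matrix-valued functions that represent sections of $\End(\check E^{(k)})$. It classifies them by solving their quasi-periodicity equations. It then compares the two gluings separately over the upper and lower half-planes, in the second case by conjugating with a matrix Gauss sum, and passes to cohomology through a refined cover.

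We work with sections $\sigma$ of $\check E^{(k)}$ itself, and let the monomial $u^{-m_2}w^{m_1}$ of the quantum torus act by the \emph{magnetic translation}
$$\sigma(\check z)\longmapsto e^{\frac{\pi}{2}(m_1\check z_2-m_2\check z_1)}\,\sigma\bigl(\check z+\ik m\bigr).$$
Composing two of these operators gives the star product. Rewriting one in another chart gives the quantum wall-crossing formula, on all overlaps at once. The Gauss sum drops out of this step because it is a constant matrix. Once the quantum torus is viewed as a sheaf over its center, a rank count replaces the classification of sections. The result is an isomorphism of sheaves of algebras on $\check X^{(k)}$, and the theorem follows by taking cohomology.

The ingredients are classical. Magnetic translations are due to Brown \cite{Brown} and Zak \cite{Zak}. Commuting pairs of such lattice actions underlie Rieffel's modules over noncommutative tori \cite{Rieffel}; see also \cite{DP,SS}. The semi-flat transform of \cite{CLLSY} likewise acts by shifts and multiplications after a Weil--Brezin transform. Studying a root-of-unity quantization over its center is standard \cite{FG,Ganev}, and Suen--Yau identify this center with the functions on the mirror in their later work on cluster varieties \cite{SY2}. That work starts from the local isomorphism of \cite{CLLSY} and uses a different gluing, by quantum mutations. Our contribution is to write the map of \cite{SY} in the scalar form above and to derive the theorem from it.

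Sections \ref{sec:geometry}--\ref{sec:B} set up the mirror manifold and the two algebras. Section \ref{sec:theorem} proves the theorem. The outside results it uses are the Leray spectral sequence and Cartan's Theorem B, which says that a coherent sheaf on a Stein manifold has no higher cohomology \cite{GR}. Appendix \ref{app} concerns only the definitions: it checks that the glued objects exist and examines them near the singular fibers.

\section{The mirror of an $A_n$-resolution}\label{sec:geometry}

We fix $k$ and omit the superscript $(k)$. Put
$$N:=2k,\qquad q^t:=e^{-t\pi\sqrt{-1}/k}\quad(t\in\bb{Q}),\qquad \{a,b\}:=\tfrac12(a_1b_2-a_2b_1)\quad(a,b\in\bb{C}^2).$$
Thus $q$ is a primitive $N$-th root of unity.

Write $(s,\lambda)$ for a point of $B$. The smooth locus $B^{sm}$ is the complement of the points $(s_i,0)$, where $s_0<\dots<s_n$. Set $s_{-1}=-\infty$, $s_{n+1}=+\infty$ and $B_i=(s_{i-1},s_{i+1})\times\bb{R}$. The \emph{charts} are the slit strips\footnote{We interchange the two slits of \cite{SY}, so that the charts glued by the identity are the two that share a segment of the axis $\lambda=0$.}
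$$U_i^-:=B_i\setminus\bigl([s_i,s_{i+1})\times\{0\}\bigr),\qquad U_i^+:=B_i\setminus\bigl((s_{i-1},s_i]\times\{0\}\bigr).$$

The mirror is a complex surface $\check p:\check X\to B^{sm}$. Over a chart $U$, the set $\check X_U:=\check p^{-1}(U)$ is open in $(\bb{C}^\times)^2$, with coordinates
$$(\check u,\check w)=(e^{\pi N\check z_1},e^{\pi N\check z_2}),$$
and $\log|\check w|$ has the sign of $\lambda$. The logarithmic coordinate $\check z$ is defined modulo $\ik\bb{Z}^2$. We mark data on $U_i^+$ by a prime, and leave data on $U_i^-$ or $U_{i+1}^-$ unmarked. The gluing maps of \cite[\S2.1]{SY} are
\begin{equation}\label{eqn:classical}
\check u'=e^{\ell}\,\check u\check w^{-\epsilon},\qquad \check w'=\check w,
\end{equation}
where, with principal logarithms,
$$(\epsilon,\ell)=\begin{dcases}
(0,\ \log(1+\check w^{-1})) & \text{over } U_i^+\cap U_i^-\cap\{\lambda>0\},\\
(1,\ \log(1+\check w)) & \text{over } U_i^+\cap U_i^-\cap\{\lambda<0\},\\
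(0,\ 0) & \text{over } U_i^+\cap U_{i+1}^-.
\end{dcases}$$
Here and below, all other transition maps are composites of the listed ones and their inverses. We lift \eqref{eqn:classical} to
\begin{equation}\label{eqn:lift}
\check z'=\Bigl(\check z_1-\epsilon\check z_2+\frac{\ell}{\pi N},\ \check z_2\Bigr).
\end{equation}

About the projection we need only the following property:
\begin{equation}\label{eqn:P}
\text{$\check p$ is proper, and each fiber has a basis of Stein neighborhoods.}
\end{equation}
In a semi-flat chart the fibers are products of circles, and products of annuli are such neighborhoods. The factor $e^\ell$ bends these tori, so the projection has to be adjusted when the charts are glued. This adjustment is implicit in \cite{SY}, and Appendix \ref{app:projection} gives an explicit one. Our proof applies to any choice satisfying \eqref{eqn:P}.

\section{The endomorphism algebra of the A-brane}\label{sec:A}

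The brane $\cu{B}_{cc}$ enters the theorem only through the algebra defined in \cite[\S3.3]{SY}. It provides coordinates $(u,w)$ on each chart of $X$. In the semi-flat model, $|u|^N=|\check u|$ and $|w|^N=|\check w|$ over each point of the base. Index the monomials by
$$e_m:=u^{-m_2}w^{m_1},\qquad m\in\bb{Z}^2.$$
The star product is then
\begin{equation}\label{eqn:star}
e_m\star e_r=q^{\{m,r\}}e_{m+r}.
\end{equation}
The \emph{analytic quantum torus} over a Reinhardt domain $V\subset(\bb{C}^\times)^2$ consists of the holomorphic functions on $\{(u,w):(u^N,w^N)\in V\}$, multiplied by applying \eqref{eqn:star} to their Laurent series. These algebras are glued by the quantum wall-crossing formula
\begin{equation}\label{eqn:quantum}
u'=e^{\ell/N}\star(uw^{-\epsilon}),\qquad w'=w,
\end{equation}
where $\ell$ is evaluated at $\check w=w^N$. The factor $e^{\ell/N}$ is $(1+w^{\mp 2k})^{1/2k}$ or $1$. It multiplies through the star product, as in the proof of \cite[Theorem 5.1]{SY}.

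Since $q^{N/2}=-1$ and $N$ is even, we have
\begin{equation}\label{eqn:central}
e_{Nr}\star e_m=e_m\star e_{Nr}=\pm e_{m+Nr},
\end{equation}
with sign $+$ for $m\in N\bb{Z}^2$. So $Z:=\bb{C}[u^{\pm N},w^{\pm N}]$, with its usual product, is a central subalgebra. Map $Z$ to the structure sheaf $\cu{O}$ of $(\bb{C}^\times)^2$ by $u^N\mapsto\check u$ and $w^N\mapsto\check w$, and put
$$\cu{Q}:=\cu{O}\otimes_Z\bigl(\bb{C}[u^{\pm1},w^{\pm1}],\star\bigr),\qquad I:=\{0,\dots,N-1\}^2.$$

\begin{lemma}\label{lem:center}
The $\cu{O}$-algebra $\cu{Q}$ has basis $(e_m)_{m\in I}$, and $\cu{Q}(V)$ is the analytic quantum torus for every Reinhardt domain $V$. On $\cu{O}\subset\cu{Q}$, the gluing \eqref{eqn:quantum} restricts to \eqref{eqn:classical}.
\end{lemma}

\begin{proof}
By \eqref{eqn:central}, sorting exponents modulo $N$ writes a Laurent polynomial or series uniquely as $\sum_{m\in I}f_m(u^N,w^N)\star e_m$. Signs do not affect absolute convergence, so the series converges over $V$ exactly when every $f_m$ converges on $V$. The last claim follows by raising \eqref{eqn:quantum} to the $N$-th power.
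\end{proof}

Hence \eqref{eqn:quantum} glues the copies of $\cu{Q}$ to a sheaf of $\cu{O}_{\check X}$-algebras, again denoted $\cu{Q}$. The sheaf of quantum tori on the base is $\cu{A}_X=\check p_*\cu{Q}$. This description also makes sense on the non-Reinhardt domains produced by the gluing. The endomorphism algebra of the A-brane is
$$\Hom_A(\cu{B}_{cc},\cu{B}_{cc})=H^\bullet(B^{sm},\cu{A}_X).$$
Equivalently, it is $H^\bullet(B,\cu{A}_X)$, with $\cu{A}_X$ extended by the derived direct image along $B^{sm}\hookrightarrow B$.

\section{The mirror B-brane}\label{sec:B}

Let $(v_j)_{j\in\bb{Z}/N}$ be the standard basis of $\bb{C}^N$, and define constant matrices by
$$Sv_j=v_{j+1},\qquad Cv_j=q^{-j}v_j,\qquad A_m=q^{-m_1m_2/2}S^{m_1}C^{m_2},\qquad T=\sum_{j=0}^{N-1}q^{-j^2/2}S^j.$$
The bundle $\check E$ is defined as follows \cite[\S4.2]{SY}. A section over an open subset of a chart is a holomorphic $\bb{C}^N$-valued function $\sigma$, on the preimage of that subset in $\bb{C}^2$, such that
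\begin{equation}\label{eqn:section}
\sigma\bigl(\check z+\ik m\bigr)=e^{\pi\{m,\check z\}}A_m\,\sigma(\check z)\qquad\text{for all }m\in\bb{Z}^2.
\end{equation}
On an overlap, $\sigma'$ is identified with the section
\begin{equation}\label{eqn:gauge}
(G\sigma')(\check z):=e^{-\frac{\sqrt{-1}}{4}\check z_2\ell}\,T^{\epsilon}\sigma'(\check z').
\end{equation}
The mirror brane is $\check{\cu{B}}_{cc}=(\check X,\check E)$, and
$$\Hom_B(\check{\cu{B}}_{cc},\check{\cu{B}}_{cc})=H^\bullet(\check X,\End(\check E)).$$

\section{The mirror theorem}\label{sec:theorem}

The mirror transform of \cite{SY} is prescribed in each chart by
\begin{equation}\label{eqn:Phi}
\Phi(u)=e^{\pi\check z_1}C^{-1},\qquad \Phi(w)=e^{\pi\check z_2}S.
\end{equation}

\begin{theorem}\label{thm:main}
For all $n\geq0$ and $k\geq1$, the formulas \eqref{eqn:Phi} define an isomorphism $\cu{Q}\cong\End(\check E)$ of $\cu{O}_{\check X}$-algebras. It induces an isomorphism of graded algebras
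$$\Phi:\Hom_A(\cu{B}_{cc},\cu{B}_{cc})\overset{\cong}{\longrightarrow}\Hom_B(\check{\cu{B}}_{cc},\check{\cu{B}}_{cc}).$$
\end{theorem}

For $m\in\bb{Z}^2$, define two magnetic translations by
$$(D_m^{\pm}\sigma)(\check z):=e^{\pm\pi\{m,\check z\}}\,\sigma\bigl(\check z+\ik m\bigr).$$
The minus family cuts out the bundle, since \eqref{eqn:section} reads $D_m^-\sigma=A_m\sigma$. The plus family gives the mirror transform.

\begin{lemma}\label{lem:local}
On each chart, $e_m\mapsto D_m^+$ defines an isomorphism of $\cu{O}$-algebras $\cu{Q}\to\End(\check E)$ satisfying \eqref{eqn:Phi}.
\end{lemma}

\begin{proof}
For signs $a,b$ and $m,r\in\bb{Z}^2$, the definition gives
$$(D_m^aD_r^b\sigma)(\check z)=q^{b\{m,r\}}\,e^{\pi\{am+br,\check z\}}\,\sigma\bigl(\check z+\ik(m+r)\bigr).$$
Therefore
\begin{equation}\label{eqn:commute}
D_m^+D_r^-=D_r^-D_m^+,\qquad D_m^+D_r^+=q^{\{m,r\}}D_{m+r}^+.
\end{equation}
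The operator $D_m^+$ also commutes with constant matrices and with functions of $(\check u,\check w)$. It thus preserves the equations $D_r^-\sigma=A_r\sigma$ and is an $\cu{O}$-linear automorphism of $\check E$.

By \eqref{eqn:section}, $D_m^+$ acts on sections as $e^{2\pi\{m,\check z\}}A_m$. For $u=e_{(0,-1)}$ and $w=e_{(1,0)}$ these are the operators \eqref{eqn:Phi}, whose $N$-th powers are $\check u$ and $\check w$. Comparing \eqref{eqn:commute} with \eqref{eqn:star}, we obtain a homomorphism of $\cu{O}$-algebras.

In each fiber of $\End(\check E)$, conjugation by $D_r^+$ multiplies $D_m^+$ by $q^{2\{r,m\}}$. These characters of $r$ are distinct for distinct $m\in I$, so the $N^2$ nonzero elements $(D_m^+)_{m\in I}$ are linearly independent. Since $\End(\check E)$ has rank $N^2$, the homomorphism takes a basis to a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider an overlap, and translate $\check z$ by $\ik m$. This leaves $\ell$ unchanged. By \eqref{eqn:lift}, it translates $\check z'$ by $\ik m'$, where $m'=(m_1-\epsilon m_2,m_2)$, and it multiplies the scalar factor in \eqref{eqn:gauge} by $e^{m_2\ell/(2N)}$. Equation \eqref{eqn:lift} also gives
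$$e^{\pi\{m,\check z\}}=e^{m_2\ell/(2N)}\,e^{\pi\{m',\check z'\}}.$$
Multiplying the two contributions, we obtain
\begin{equation}\label{eqn:key}
D_m^+(G\sigma')=e^{m_2\ell/N}\,G(D_{m'}^+\sigma').
\end{equation}
So, under Lemma \ref{lem:local}, the gluing of $\End(\check E)$ is $e'_{m'}=e^{-m_2\ell/N}\star e_m$. For $m=(-\epsilon,-1)$ and $m=(1,0)$ this is exactly \eqref{eqn:quantum}. The local isomorphisms therefore glue to $\cu{Q}\cong\End(\check E)$.

Since $\check p$ is proper, the stalk of $R^j\check p_*\cu{Q}$ at a point is the direct limit of $H^j(W,\cu{Q})$ over the neighborhoods $W$ of its fiber. For $j>0$ this vanishes by \eqref{eqn:P} and Theorem B. By the Leray spectral sequence, the natural map
$$H^\bullet(B^{sm},\check p_*\cu{Q})\longrightarrow H^\bullet(\check X,\cu{Q})\cong H^\bullet(\check X,\End(\check E))$$
is bijective. It preserves cup products, because it is the pullback by $\check p$ followed by the maps induced by the algebra homomorphisms $\check p^{-1}\check p_*\cu{Q}\to\cu{Q}\to\End(\check E)$.
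\end{proof}

\begin{remark}
Equation \eqref{eqn:key} derives the $2k$-th root in \eqref{eqn:quantum} from the B-side data. Half of the exponent $\ell/N$ comes from the change of coordinates, and half from the gauge factor. The computation holds for any holomorphic function $\ell$ of $\check w$.
\end{remark}

\appendix
\section{The gluing data and the singular fibers}\label{app}

The first two parts of this appendix verify that the objects in the theorem exist. The third explains our reading of the two algebras and is not used in the proof.

\subsection{The projection}\label{app:projection}

Glue tori $Y_0,\dots,Y_{n+1}\cong(\bb{C}^\times)^2$, with coordinates $(\check u_j,\check w)$, along $\{\check w\neq-1\}$ by $\check u_{j+1}=\check u_j(1+\check w^{-1})$. The result $Y$ is an open subset of the toric $A_n$-resolution, whose affine charts have coordinates $(\check u_i^{-1},\check u_{i+1})$. Its complement consists of the torus-fixed points and the curve $\Gamma=\{\check u_i^{-1}\check u_{i+1}=1\}$. Each $\check u_j$ is a holomorphic map $Y\to\bb{P}^1$, so
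$$\mu:=\sum_{j=0}^{n+1}\frac{|\check u_j|^2}{1+|\check u_j|^2}$$
is real analytic. Identify $(0,n+2)$ with the $s$-axis by an increasing homeomorphism taking $i+1$ to $s_i$. Put $\check p:=(\mu,\log|\check w|)$ and $\check X:=\check p^{-1}(B^{sm})$.

On $Y_j$ with $\check w$ fixed, $\mu$ is a function of $|\check u_j|$ with positive derivative. Its range is $(0,n+2)$ if $\check w\ne-1$, and $(j,j+1)$ if $\check w=-1$. For $U=U_{j-1}^+$ or $U=U_j^-$, it follows that $\check X_U\subset Y_j$ and that $(\check p,\arg\check u_j,\arg\check w)$ is a homeomorphism $\check X_U\to U\times(S^1)^2$. Thus the transition maps are \eqref{eqn:classical}, and $\check p:\check X\to B^{sm}$ is proper.

Each fiber has the form $\{|\check w|=c,\ \log|\check u_j|=h(\check w)\}$, with $h$ real analytic on the circle. Extend $h$ holomorphically to an annulus. In the coordinates $(\check u_je^{-h(\check w)},\check w)$ the fiber is a product of circles, which proves \eqref{eqn:P}.

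\subsection{The bundle}

The relation $SC=qCS$ gives $A_mA_r=q^{\{m,r\}}A_{m+r}$, which is the cocycle condition for \eqref{eqn:section}. If the computation of \eqref{eqn:key} is made with $D_m^-$, the two contributions cancel, and $D_m^-G=GD_{m'}^-$. So $G$ identifies the local bundles provided that $T$ is invertible and $A_mT=TA_{m'}$ when $\epsilon=1$.

Since $m\mapsto m'$ preserves $\{-,-\}$, it suffices to check this identity for $m=(1,0)$ and $m=(0,1)$. The first case is $ST=TS$. The second is $CT=q^{1/2}TS^{-1}C$, which follows by shifting $j$ in the sum defining $T$, as $q^{-j^2/2}$ has period $N$. Finally, $TT^*=\sum_{d}q^{-d^2/2}S^d\sum_jq^{-jd}=N\cdot\Id$.

\subsection{The singular fibers}

One might try to replace $\check X$ by the whole toric resolution, or $\cu{A}_X$ by an ordinary sheaf on $B$; compare \cite[Remark 2.1, Lemmas 3.5 and 4.1]{SY}. In the first case the B-brane is not defined. In the second, $\Phi$ fails to be surjective in degree one.

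\begin{proposition}\label{prop:singular}
Let $\check p:\check X\to B^{sm}$ be as in Appendix \ref{app:projection}.
\begin{enumerate}
\item[(a)] The bundle $\check E$ does not extend to a holomorphic vector bundle on the toric resolution, even after $\Gamma$ is removed.
\item[(b)] For any sheaf $\overline{\cu{A}}$ on $B$ extending $\cu{A}_X$, the restriction $H^1(B,\overline{\cu{A}})\to H^1(B^{sm},\cu{A}_X)$ is not surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be a small open rectangle centered at $(s_i,0)$, with its center removed, and put $P^\pm=P\cap U_i^\pm$. Both sets $\check X_{P^\pm}$ project onto the same $\check w$-annulus, and their fibers are annuli centered at the origin. By Laurent expansion in these fibers, a section of $\cu{A}_X$ over $P^\pm$ can be written uniquely, in the coordinates of $U_i^\pm$, as
$$\sum_{a\in\bb{Z}}u^a\star g_a^\pm(w),$$
with all $g_a^\pm$ holomorphic on one annulus $R\supset\{|w|=1\}$.

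(a) For a section over $P$, the gluing \eqref{eqn:quantum} on $\{|w|>1\}$ and the identity theorem give $(g_a^-)^N=(1+w^{-N})^a(g_a^+)^N$ on $R$. Comparing orders at a zero of $1+w^{-N}$ shows that $g_a^\pm=0$ unless $N$ divides $a$. Hence $\cu{A}_X(P)\cong H^0(\check X_P,\End(\check E))$ is commutative. Now $\check X_P$ lies in the complement of $\Gamma$ in an affine toric chart, which is Stein. If $\check E$ extended, the sections of $\End(\check E)$ over this Stein manifold would span every fiber, by Cartan's Theorem A \cite{GR}. This is impossible, because the algebra of $N\times N$ matrices is not commutative.

(b) Let $\gamma\in H^1(B^{sm},\cu{A}_X)$ be the image of a generator of $H^1(B\setminus\{(s_i,0)\},\bb{Z})$. Up to sign, $\gamma|_P$ is represented on the cover $\{P^+,P^-\}$ by the cocycle equal to $1$ for $\lambda>0$ and to $0$ for $\lambda<0$. If this were a coboundary, then $g_0^+-g_0^-$ would be a holomorphic function on $R$ equal to $1$ outside the unit circle and to $0$ inside it. So $\gamma|_P\neq0$ for every $P$. On the other hand, every class in $H^1(B,\overline{\cu{A}})$ vanishes on some neighborhood of $(s_i,0)$.
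\end{proof}

\end{document}
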